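\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\syl}{syl}

\begin{document}

\title{Commensurated Subgroups of Arbitrarily Small Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical exponent of a non-trivial normal subgroup of a free group
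exceeds half the exponent of the free group. We show that no bound of this
kind holds for commensurated subgroups: every non-abelian free group of
finite rank has infinite commensurated subgroups of arbitrarily small
critical exponent. The same holds for every finitely generated
non-elementary free Kleinian group, and in particular for every
torsion-free non-uniform Fuchsian lattice. The subgroups are point
stabilisers of a random action on a locally finite graph. They also show
that growth tightness and conservativity of the boundary action fail for
commensurated subgroups.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $\F_r$ be the free group with basis $a_1,\dots,a_r$, where $r\ge2$, and
let $|w|$ be the word length of $w\in\F_r$. The \emph{critical exponent}
$\delta(H)$ of a subgroup $H$ is the abscissa of convergence of its
Poincar\'e series $\sum_{w\in H}\e^{-s|w|}$. Thus $\delta(\F_r)=\log q$,
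where $q:=2r-1$. The subgroup is of \emph{divergence type} if the series
diverges at $s=\delta(H)$. A subgroup $H$ of a group $G$ is
\emph{commensurated} if $H\cap w^{-1}Hw$ has finite index in $H$ for every
$w\in G$.

Two basic theorems govern the growth of an infinite normal subgroup $N$ of
a negatively curved group $G$. The first is the lower bound
\begin{equation}\label{eq:half}
\delta(N)\ge\tfrac12\,\delta(G),
\end{equation}
due to Grigorchuk \cite{Gri} for free groups, where it is strict, and to
Falk and Stratmann \cite{FS} for Kleinian groups. The second states that
$\delta(N)=\delta(G)$ if $N$ is of divergence type \cite{MY,MYJ}. Coulon
\cite{Cou} proved both for proper actions with a contracting element, and
he extended the second to all commensurated subgroups. This leaves open
whether \eqref{eq:half}, or any uniform lower bound, extends to infinite
commensurated subgroups. We know of no earlier result on this question,
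even for free groups.

Our main result gives a negative answer. For $w\in\F_r$, let $\syl(w)$ be
the number of \emph{syllables} of $w$, that is, of maximal subwords of the
form $a_i^n$, $n\ne0$, in the reduced word $w$.

\begin{thm}\label{thm:main}
For all $r\ge2$ and $\varepsilon>0$ there is a commensurated subgroup $H$
of $\F_r$ which contains a positive power of each $a_i$ and satisfies
\begin{equation}\label{eq:main}
\sum_{w\in H}\e^{\syl(w)-\varepsilon|w|}\le2.
\end{equation}
In particular, the following statements hold.
\begin{enumerate}
\item $0<\delta(H)\le\varepsilon$.
\item $\syl(w)\le\varepsilon|w|$ for every $w\in H$.
\end{enumerate}
\end{thm}

Here $\delta(H)>0$ because $H$ is not abelian, and (2) holds because the
identity contributes $1$ to \eqref{eq:main}. Every infinite commensurated
subgroup of $\F_r$ is non-abelian, since maximal cyclic subgroups are
malnormal. Hence the infimum of the exponents of these subgroups is zero,
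and it is not attained.

Non-trivial normal subgroups of $\F_r$ act conservatively on the boundary
(see \cite{GKN}), and their quotients grow at a strictly smaller
exponential rate than $\F_r$. The latter property is called growth
tightness \cite{GH}. The next corollary shows that both properties fail for
commensurated subgroups. Recall that $H$ is \emph{confined} if some finite
subset of $\F_r\setminus\{1\}$ meets every conjugate of $H$.

\begin{cor}\label{cor:free}
Let $H$ be as in Theorem \ref{thm:main}, with $\varepsilon<\frac12\log q$.
\begin{enumerate}
\item For every $n$, the words of length $n$ represent at least $q^n/4$
right cosets of $H$.
\item $H$ acts completely dissipatively on $\partial\F_r$ with the uniform
measure.
\item $H$ is not confined, and it contains no non-trivial normal subgroup
of $\F_r$.
\end{enumerate}
\end{cor}

\begin{proof}
If $|u|=|wu|=n$, then $|w|$ is even and $w$ determines the first $|w|/2$
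letters of $u$. So the number of pairs of words of length $n$ which lie in
the same coset is at most $2q^n\sum_{w\in H}q^{-|w|/2}\le4q^n$. There are
at least $q^n$ words of length $n$, and (1) follows from the
Cauchy--Schwarz inequality. Every subgroup of exponent less than
$\frac12\log q$ is completely dissipative by \cite[Theorem 4.2]{GKN}, and
is not confined by \cite{Fra}. Together with \eqref{eq:half}, this gives
(2) and (3).
\end{proof}

To prove Theorem \ref{thm:main}, we let $\F_r$ act by random automorphisms
on a locally finite tree-like graph and take a vertex stabiliser. Random
groups of tree automorphisms were studied by Ab\'ert and Vir\'ag \cite{AV}
and by Ab\'ert and Glasner \cite{AG}. We take from \cite{AV} the idea that
the self-intersections of the path of a word are resolved as the path is
lifted through a tower of random covers. A direct first moment estimate is
not suited to our problem, because a rare event can create a finitely
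generated subgroup whose Poincar\'e series diverges. We therefore sort the
elements of the stabiliser by a height $k$ and argue by induction, raising
the exponent by a summable amount at each step. This disposes of the words
longer than $k^{1.1}$. For the other words, we show that $o(k)$ random
lifts suffice, with very high probability, to produce an edge which is
traversed exactly once.

Section \ref{sec:prelim} describes the random action and the structure of
its Schreier graph. Section \ref{sec:proof} contains two probabilistic
lemmas and the induction. Before that, we transfer the theorem to Kleinian
groups in Subsection \ref{sub:klein}, and we compare it with earlier work
in Subsection \ref{sub:related}.

\subsection{An application to Kleinian groups}\label{sub:klein}

A Kleinian group is a discrete group $\Gamma$ of isometries of a real
hyperbolic space $(\mathbb{H},d)$ of any finite dimension. Fix
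$o\in\mathbb{H}$. For $H\le\Gamma$, let $\delta_{\mathbb{H}}(H)$ be the
abscissa of convergence of $\sum_{w\in H}\e^{-s\,d(o,wo)}$.

\begin{cor}\label{cor:klein}
Let $\Gamma$ be a Kleinian group which is free of finite rank $r\ge2$, and
let $\varepsilon'>0$. Then $\Gamma$ has a commensurated subgroup $H$ with
the same limit set as $\Gamma$ and with
$0<\delta_{\mathbb{H}}(H)<\varepsilon'$.
\end{cor}

The group $\Gamma$ may have cusps or be geometrically infinite, so its
orbits may be distorted. We deal with this by means of Theorem
\ref{thm:main} (2) and the following special case of a lemma of Ol'shanskii
\cite[Lemma 25]{Ols}.

\begin{fact}\label{fact:ols}
There is $K>0$ with the following property. Suppose that the sides of a
geodesic $m$-gon in $\mathbb{H}$ are divided into two sets, of total
lengths $L_1$ and $L_2$. If $t\ge K$ and $L_1\ge K\max\{tm,L_2\}$, then two
distinct sides from the first set contain segments of length at least $t$
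at Hausdorff distance at most $K$ from each other.
\end{fact}

\begin{proof}[Proof of Corollary \ref{cor:klein}]
We first find a basis of loxodromic elements. Stabilisers of boundary
points in $\Gamma$ are virtually abelian, and hence cyclic. Also, if $w_No$
and $w_N^{-1}o$ converge to distinct boundary points, then $w_N$ is
loxodromic for large $N$. Let $b_1,\dots,b_r$ be a basis. If $b_1$ is
parabolic, then $b_2$ moves its fixed point, so $b_2b_1^N$ is loxodromic
for large $N$. We may therefore assume that $a_1:=b_1$ is loxodromic. For
$i\ge2$, the element $b_i$ does not map one fixed point of $a_1$ to the
other, so $a_i:=b_ia_1^N$ is loxodromic for large $N$.

Let $A_i$ be the axis of $a_i$, and let $\tau>0$ be the least of the
translation lengths of the $a_i$. Consider a reduced word
$w=a_{i_1}^{n_1}\cdots a_{i_m}^{n_m}$ with $m=\syl(w)\ge1$, and let $w_j$
be the product of its first $j$ syllables. The segment $[w_{j-1}o,w_jo]$
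has length at least $\tau|n_j|$, and it lies within distance
$R:=\max_id(o,A_i)$ of $w_{j-1}A_{i_j}$. These $m$ axes are distinct,
because the $A_i$ lie in different $\Gamma$-orbits and the stabiliser of
$A_i$ is $\langle a_i\rangle$. By discreteness there is $t\ge K$,
independent of $w$, such that the $(R+K)$-neighbourhoods of two distinct
translates of the $A_i$ meet in a set of diameter less than $t$. Close the
polygon by $[wo,o]$, and let this side form the second set in Fact
\ref{fact:ols}. We obtain
\[
\tau|w|<K\max\{2t\syl(w),\,d(o,wo)\}.
\]
Take $H$ from Theorem \ref{thm:main}, with $2Kt\varepsilon<\tau$ and
$K\varepsilon<\tau\varepsilon'$. Then $d(o,wo)\ge\tau|w|/K$ for all
$w\in H$, and so $\delta_{\mathbb{H}}(H)\le K\varepsilon/\tau<\varepsilon'$.
The exponent is positive because $H$ is non-elementary. Finally,
commensurable groups have the same limit set. So the limit set of $H$ is
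$\Gamma$-invariant, and it equals that of $\Gamma$ by minimality.
\end{proof}

\begin{example}
If $\Gamma$ is a torsion-free subgroup of finite index in
$\mathrm{PSL}_2(\Z)$, we obtain Fuchsian groups of arbitrarily small
exponent whose limit set is the whole circle and whose commensurator
contains a lattice. If $\Gamma$ is the fibre group of the figure-eight knot
complement, we obtain commensurated subgroups of arbitrarily small exponent
whose limit set is the whole $2$-sphere.
\end{example}

\subsection{Other weakenings of normality}\label{sub:related}

For normal subgroups, \eqref{eq:half} has been extended to many geometric
settings \cite{Rob,MYJ,AC,Cou}. It also survives several weakenings of
normality. Gekhtman and Levit proved it for invariant random subgroups
\cite{GL1}. For confined subgroups it is due to Fr\k{a}czyk \cite{Fra} in
free groups, to Gekhtman and Levit \cite{GL2} in rank one Lie groups, and
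to Choi, Gekhtman, Yang and Zheng \cite{CGYZ} in groups with contracting
elements. The sharper inequality
$\delta(H)+\frac12\delta(H\backslash G)\ge\delta(G)$, in which
$\delta(H\backslash G)$ is the growth rate of the coset space, is proved in
\cite{JM,Cou} for normal subgroups and in \cite{CGYZ} for confined ones. By
Theorem \ref{thm:main}, it fails for commensurated subgroups. The closest
earlier result in the negative direction is that of Lederle \cite{Led}, who
constructed boomerang subgroups of free groups with small exponent. These
are defined by a recurrence property in the space of subgroups, rather than
by a finite index condition.

\begin{rem*}
Greenberg and Shalom asked whether a discrete Zariski dense subgroup with
dense commensurator must be an arithmetic lattice. Fisher, Mj and van
Limbeek \cite{FML} proved this for normal subgroups of lattices. Our
subgroups are only shown to be commensurated by a discrete group, so they
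do not answer that question. Our construction also uses the freeness of the
ambient group, and we make no claim about one-ended groups.
\end{rem*}

\section{Preliminaries}\label{sec:prelim}

\subsection{A random action on strings}

Let $p\ge16$ be an integer, to be chosen in Subsection \ref{sub:induction},
and put $D:=p+1$. A \emph{symbol of type} $j\in\{1,\dots,r\}$ is a pair
$\sigma=(j,c)$ with $c\in\{1,\dots,p\}$. For $t\in\Z/p\Z$, we write
$\sigma\oplus t$ for the symbol obtained by adding $t$ to $c$ modulo $p$.
A \emph{string} is a finite sequence of symbols in which adjacent symbols
have different types. Let $\Sigma$ be the set of strings, including the
empty string $\emptyset$.

Suppose that the string $v$ does not end with a symbol of type $i$. For
$c\in\Z/D\Z=\{0,\dots,p\}$, put $v[i,c]:=v\,(i,c)$ if $c\neq0$, and put
$v[i,0]:=v$. For each $i$, every string has exactly one expression of the
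form $v[i,c]$. We call the triple $e=(v,i,c)$ an \emph{edge}. Its
\emph{level} is $|v|+1$. Its \emph{type} is the type of the first symbol of
$v$, or $i$ if $v=\emptyset$. If $\sigma$ is a symbol whose type differs
from that of $e$, we put $\sigma e:=(\sigma v,i,c)$.

Let $\xi=(\xi_j(e))$ be a family of independent uniform random elements of
$\Z/p\Z$, indexed by the edges $e$ and the types $j$ different from the
type of $e$. On the strings which do not end with type $i$, define
$\theta_{i,c}$ recursively by
\[
\theta_{i,c}(\emptyset):=\emptyset,\qquad
\theta_{i,c}(\sigma v):=\bigl(\sigma\oplus\xi_j(v,i,c)\bigr)\,\theta_{i,c}(v)
\quad\text{for $\sigma$ of type $j$}.
\]
By induction on the length, $\theta_{i,c}$ is a bijection which preserves
the sequence of types. Therefore
\[
v[i,c]\cdot a_i:=\theta_{i,c}(v)[i,c+1]
\]
defines a right action of $\F_r$ on $\Sigma$. We let $H$ be the stabiliser
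of $\emptyset$. Clearly $a_i^D\in H$ for every $i$.

Let $Y$ be the Schreier graph of this action. Its vertices are the strings,
and the edge $(v,i,c)$ leads from $v[i,c]$ to $v[i,c]\cdot a_i$ and has the
label $a_i$. The type of an edge is the type of the first symbol of each of
its non-empty endpoints. The recursion has the following consequence.

\begin{fact}\label{fact:cover}
If $e$ leads from $y$ to $y'$, and $\sigma$ has a type $j$ different from
that of $e$, then $\sigma e$ leads from $\sigma y$ to
$(\sigma\oplus\xi_j(e))y'$ and has the same label as $e$.
\end{fact}

\begin{lem}\label{lem:comm}
For every value of $\xi$, the subgroup $H$ is commensurated in $\F_r$.
\end{lem}

\begin{proof}
If $y$ does not begin with type $j$, let $Q_j(y)$ consist of $y$ and the
$p$ strings $\sigma y$ with $\sigma$ of type $j$. The set $Q_i(\emptyset)$
is $a_i$-invariant. If $(j,y)\ne(i,\emptyset)$, then the edge with label
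$a_i$ which starts at $y$ does not have type $j$, and Fact \ref{fact:cover}
gives $Q_j(y)\cdot a_i=Q_j(y\cdot a_i)$. As the sets $Q_j(y)$ partition
$\Sigma$ for each $j$, they are permuted by $\F_r$. Join two strings if
they lie in a common set $Q_j(y)$. The resulting graph is connected,
locally finite and $\F_r$-invariant. Hence all orbits of $H$ on $\Sigma$
are finite. The index of $H\cap w^{-1}Hw$ in $H$ is the size of the
$H$-orbit of $\emptyset\cdot w$.
\end{proof}

\subsection{Paths and their lifts}

From now on, all paths are paths in $Y$, and they may traverse edges in
either direction. A path is \emph{reduced} if its label is a reduced word,
and \emph{pure} if all its edges have the same type. Its \emph{height} is
the largest level of its edges.

Let $P$ be a pure path with vertices $y_0,\dots,y_n$ and edges
$e_1,\dots,e_n$, and let $\sigma$ have a type $j$ different from that of
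$P$. The \emph{lift of $P$ by $\sigma$} is the path which starts at
$\sigma y_0$ and has the same label as $P$. By Fact \ref{fact:cover}, its
vertices are $\sigma_ty_t$, where
\begin{equation}\label{eq:lift}
\sigma_t=\sigma\oplus\sum_{s\le t}\pm\,\xi_j(e_s)
\end{equation}
and the signs record the directions of traversal. Its $t$-th edge is
$\sigma_{t-1}e_t$ or $\sigma_te_t$, according as $e_t$ is traversed
forwards or backwards. The lift is pure of type $j$, and the level of each
edge has increased by one. Deleting first symbols recovers $P$. In
particular, vertices or edges which are distinct in $P$ remain distinct in
the lift. More generally, if $\Delta$ is a subgraph of $Y$ whose edges have
the type of $P$, then prefixing all symbols of type $j$ gives a $p$-fold
covering of $\Delta$.

A string $x=x_m\cdots x_1$ is \emph{admissible} for $P$ if the type of
$x_1$ differs from that of $P$. We then put $P^0:=P$ and let $P^\ell$ be
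the lift of $P^{\ell-1}$ by $x_\ell$. We call $P^m$ the \emph{lift of $P$
by $x$}. It starts at $xy_0$.

Let $\cF_k$ be the $\sigma$-algebra generated by the variables of the edges
of level less than $k$. The endpoints of all edges of level at most $k$ are
$\cF_k$-measurable. So, for a given initial vertex and label, $\cF_k$
determines whether the path has height at most $k$, and in that case it
determines the path. If $P$ has height $k$, then $P^\ell$ is determined by
$x$ and $\cF_{k+\ell}$.

\subsection{Blocks}

\begin{defn}
A \emph{block} is a non-trivial reduced word whose path from $\emptyset$
returns to $\emptyset$ at its end and not before. The height of a block is
the height of this path.
\end{defn}

Every element of $H$ is a concatenation of blocks without cancellation. The
path of a block is pure, because all edges at a non-empty vertex have the
same type.

\begin{lem}\label{lem:blocks}
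The blocks of height one are the words $a_i^{\pm D}$. Every block $\beta$
of height $k\ge2$ is a concatenation, without cancellation, of the form
\begin{equation}\label{eq:block}
\beta=a_i^{n_0}\beta_1a_i^{n_1}\cdots\beta_la_i^{n_l},
\qquad l\ge1,\quad n_0,\dots,n_l\in\Z,
\end{equation}
where the $\beta_s$ are blocks whose largest height is $k-1$. In the path
of $\beta$, the displayed powers of $a_i$ traverse edges of level one, and
each $\beta_s$ traverses a lift of its own path by one symbol. In
particular, every block has length at least $D$.
\end{lem}

\begin{proof}
Let $i$ be the type of the path of $\beta$. The edges of level one and type
$i$ form a cycle of length $D$ through $\emptyset$, labelled by $a_i$. This
gives the first assertion. Cut the path at every visit to a string of
length one. Each piece is either an edge of this cycle, or consists of
edges of level at least two. In the second case, deleting first symbols
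gives a path from $\emptyset$ to $\emptyset$ which does not visit
$\emptyset$ in between. Its label is a block. The last assertion follows by
induction on the height.
\end{proof}

We will also use the following consequence of the union bound.

\begin{fact}\label{fact:trials}
Let $E_1,\dots,E_M$ be events adapted to a filtration, each of conditional
probability at most $\rho\le1$ given the preceding $\sigma$-algebra. For
$0\le b\le M$, the probability that at least $M-b$ of them occur is at most
$2^M\rho^{M-b}$.
\end{fact}

\section{Proof of the main result}\label{sec:proof}

For an integer $k$ we use the abbreviations
\[
n:=k^{1.1},\qquad g:=\lceil k^{0.8}\rceil,\qquad
f:=\lfloor k/4\rfloor,\qquad k':=k-f.
\]
In Subsections \ref{sub:closed} and \ref{sub:end}, ``$k$ large'' refers to
a threshold which depends on $r$ but not on $p\ge16$.

\subsection{Closed paths have few closed lifts}\label{sub:closed}

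Let $U$ be a non-trivial path which is closed, reduced and pure. Let $\pi$
be the sequence of types of some string of length $3g$ which is admissible
for $U$. Among the $p^{3g}$ strings $x$ with this sequence of types, let
$\varphi(U,\pi)$ be the proportion for which the lift of $U$ by $x$ is
closed. Let $\mathcal{B}_k$ be the event that $\varphi(U,\pi)>p^{-g/4}$ for
some such pair in which $U$ has height at most $k$ and length at most $n$.

\begin{lem}\label{lem:closed}
For $k$ large, we have $\PP(\mathcal{B}_k)\le p^{-k^2}$.
\end{lem}

\begin{proof}
Fix an initial vertex of length at most $k$, a non-trivial reduced label of
length at most $n$, and a sequence $\pi$. For $k$ large there are at most
$p^{k^2}$ such choices. Let $U$ be the resulting path. Put
$\varphi:=\varphi(U,\pi)$ if the pair is of the kind described above, and
$\varphi:=0$ otherwise. We will show that
\begin{equation}\label{eq:moment}
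\EE\bigl(\varphi^{k^2}\bigr)\le p^{-gk^2/2}.
\end{equation}
Markov's inequality and the union bound then give
$\PP(\mathcal{B}_k)\le p^{k^2-gk^2/4}\le p^{-k^2}$.

To \emph{reveal} an edge $e$ means to reveal all the variables $\xi_j(e)$.
By revealing at most $nk$ edges we can determine $U$, or find that its
height exceeds $k$. Suppose that $(U,\pi)$ is of the required kind. Choose
$k^2$ strings with type sequence $\pi$, uniformly and independently of each
other and of $\xi$. For each of them in turn, compute the lift of $U$ by
revealing successively the edges of $U^0,\dots,U^{3g-1}$. In total, at most
$k^5$ edges are revealed. The left-hand side of \eqref{eq:moment} is the
probability that all these lifts are closed. So it suffices to prove the
following claim.

\emph{Given the history before a string $x$ is chosen, the lift $U^{3g}$ by
$x$ is closed with probability at most $p^{-g/2}$.}

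\smallskip
\emph{Step 1: the lifts use new variables.} Let $\mathcal{R}$ be the set of
edges revealed before $x$ is chosen. Call $\ell$ \emph{fresh} if no edge of
$U^\ell$ lies in $\mathcal{R}$ or on a path $U^{\ell'}$ with $\ell'<\ell$.
In this step only, we condition also on all of $\xi$. By \eqref{eq:lift},
the $t$-th edge of $U^\ell$ has the form $(z_\ell\cdots z_1v,i,c)$, where
$(v,i,c)$ is the $t$-th edge of $U$, and $z_d$ is the translate of $x_d$ by
a function of $x_1,\dots,x_{d-1}$. So this edge equals a given element of
$\mathcal{R}$ with probability at most $p^{-\ell}$.

Suppose that it equals the $t'$-th edge $(z'_{\ell'}\cdots z'_1v',i',c')$
of $U^{\ell'}$, where $\ell'<\ell$. Then $z_d$ is a specified symbol of
$v'$ for $d\le\ell-\ell'$, and $z_d=z'_{d-\ell+\ell'}$ for $d>\ell-\ell'$.
In both cases $x_d$ is prescribed by $x_1,\dots,x_{d-1}$. So this event
also has probability at most $p^{-\ell}$. Summing over all possibilities,
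we see that every $\ell\in[g,3g)$ is fresh, except with probability at most
\[
2gn(k^5+3gn)p^{-g}\le k^8p^{-g}.
\]

\emph{Step 2: cycles create new vertices.} For a set $T$ of indices, let
$\Delta_T^\ell$ be the subgraph formed by the edges of $U^\ell$ with index
in $T$. Deleting first symbols maps $\Delta_T^{\ell+1}$ onto
$\Delta_T^\ell$. So the number of vertices does not decrease with $\ell$.
If $\Delta_T^\ell$ is a forest, then so is $\Delta_T^{\ell+1}$, because it
is a subgraph of a covering of $\Delta_T^\ell$.

Suppose that the two graphs have the same number of vertices. Then each
vertex of $\Delta_T^\ell$ has a unique lift in $\Delta_T^{\ell+1}$. By Fact
\ref{fact:cover}, the signed sum of the $\xi_j(e)$ vanishes along every
cycle of $\Delta_T^\ell$, where $j$ is the type of $x_{\ell+1}$. Call
$\ell$ a \emph{failure for $T$} if $\ell$ is fresh, $\Delta_T^\ell$
contains a cycle, and the number of vertices does not increase. Condition
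on the history, on $x$, and on the variables of $U^0,\dots,U^{\ell-1}$.
This determines $U^\ell$ and whether $\ell$ is fresh. If it is, then the
variables of $U^\ell$ are still independent and uniform. Hence a failure
has conditional probability at most $1/p$.

\smallskip
\emph{Step 3: unions of two short pieces become forests.} Divide the
indices of the edges of $U$ into $N\le2k^{0.35}$ intervals of length at
most $m:=\lceil k^{0.75}\rceil$. For $k$ large, both $2m+2$ and $N^2$ are
at most $g/10$. Let $I$ and $J$ be two of the intervals, possibly equal.
The graph $\Delta^\ell_{I\cup J}$ has at most $2m+2$ vertices. If all
$\ell\in[g,2g)$ are fresh and $\Delta^{2g}_{I\cup J}$ contains a cycle,
then at least $9g/10$ of these $\ell$ are failures for $I\cup J$. By Fact
\ref{fact:trials}, the probability that this happens for some $I$ and $J$
is at most $N^22^gp^{-9g/10}$.

\smallskip
\emph{Step 4: the pieces separate.} Suppose that all $\ell\in[2g,3g)$ are
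fresh, that all $\Delta^{2g}_{I\cup J}$ are forests, and that $U^{3g}$ is
closed. Let $T$ be the set of all indices. Every $U^\ell$ is closed,
reduced and non-trivial, so $\Delta_T^\ell$ contains a cycle.

Assume that $\Delta_T^{\ell+1}$ has more vertices than $\Delta_T^\ell$, for
some $\ell\ge2g$. Then there are $I$ and $J$ such that $\Delta_I^{\ell+1}$
and $\Delta_J^{\ell+1}$ contain different lifts of a common vertex of
$\Delta_I^\ell$ and $\Delta_J^\ell$. The graph $\Delta^\ell_{I\cup J}$ is a
tree, so its covering consists of $p$ disjoint copies. The connected graphs
$\Delta_I^{\ell+1}$ and $\Delta_J^{\ell+1}$ lie in different copies. Thus
they are disjoint, and so are all their further lifts. This can happen only
once for each pair $I,J$. Hence at least $g-N^2\ge9g/10$ of the
$\ell\in[2g,3g)$ are failures for $T$, which has probability at most
$2^gp^{-9g/10}$.

\smallskip
Altogether, $U^{3g}$ is closed with probability at most
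$k^8p^{-g}+(N^2+1)2^gp^{-9g/10}$. Since $2^g\le p^{g/4}$, this is at most
$p^{-g/2}$ for $k$ large. This proves the claim.
\end{proof}

Define the events
\[
\mathcal{G}_{k,\ell}:=\bigl\{\PP(\mathcal{B}_k\mid\cF_\ell)\le p^{-g}\bigr\}
\in\cF_\ell,\qquad
\mathcal{G}_k:=\bigcap_{\ell=1}^k\mathcal{G}_{k,\ell}.
\]
By Lemma \ref{lem:closed} and Markov's inequality, we have for $k$ large
\begin{equation}\label{eq:good}
1-\PP(\mathcal{G}_k)\le kp^{g-k^2}\le2^{-k}.
\end{equation}

\subsection{The endpoint of a prescribed lift}\label{sub:end}

Lemma \ref{lem:closed} concerns the lift by a random string. The next lemma
concerns the lift by a prescribed string, and it holds conditionally on all
variables of low level. The randomness now comes from the highest edges of
the path.

\begin{lem}\label{lem:end}
Let $k$ be large. Let $\beta$ be a reduced word of length at most $n$, and
let $x$ and $y$ be strings with $|x|=f$. On the $\cF_{k'}$-measurable event
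that $\beta$ is a block of height $k'$ and $x$ is admissible for its path,
we have
\[
\PP\bigl(\{x\cdot\beta=y\}\cap\mathcal{G}_k\mid\cF_{k'}\bigr)\le p^{-f/50}.
\]
\end{lem}

\begin{proof}
Let $P$ be the path of $\beta$, and let $P^0,\dots,P^f$ be its successive
lifts along $x$. The path $P^\ell$ has height $k'+\ell$ and is
$\cF_{k'+\ell}$-measurable. For each edge of level $k'+\ell$ on $P^\ell$,
count its traversals in both directions, and let $\mu_\ell$ be the least of
these numbers. Then $n\ge\mu_0\ge\mu_1\ge\dots\ge1$. We claim that, if
$\ell+4g\le f$, then on the event $\{\mu_\ell\ge2\}$ we have
\begin{equation}\label{eq:halve}
\PP\bigl(\{\mu_{\ell+4g}>\mu_\ell/2\}\cap\mathcal{G}_{k,k'+\ell+g}
\mid\cF_{k'+\ell}\bigr)\le p^{-g/5}.
\end{equation}

To prove this, put $L:=k'+\ell$ and $Q^d:=P^{\ell+d}$, and condition on
$\cF_L$. Choose an edge of level $L$ which is traversed $\mu_\ell$ times by
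$Q^0$. Let $t<t'$ be the indices of its first two traversals, and let $e^d$
be the $t$-th edge of $Q^d$. This edge has level $L+d$ and is
$\cF_{L+d}$-measurable. If the $\mu_\ell$ traversals of $e^0$ lift to two
or more edges of $Q^{4g}$, then one of these edges is traversed at most
$\mu_\ell/2$ times. So, on the event in \eqref{eq:halve}, the $t'$-th edge
of $Q^d$ equals $e^d$ for all $d\le4g$.

For $t\le s<t'$, the first $s$ edges of $Q^d$ include $e^d$ exactly once.
By \eqref{eq:lift}, this has the following consequence.
\begin{itemize}
\item[$(*)$] For $t\le s<t'$, the first symbol of the $s$-th vertex of
$Q^{d+1}$ is a translate of $x_{\ell+d+1}$ by a signed sum of variables of
edges of $Q^d$, in which the variable of $e^d$ occurs exactly once. In
particular, this symbol is uniform given $\cF_{L+d}$.
\end{itemize}

Suppose first that the two traversals have the same direction. The edges of
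$Q^d$ with indices $t,\dots,t'-1$ must form a closed path for each
$d\le4g$. This path traverses $e^d$ exactly once, so its next lift is
closed with probability at most $1/p$ given $\cF_{L+d}$. This bounds the
probability in \eqref{eq:halve} by $p^{-4g}$.

Now suppose that the directions are opposite. Let $U^d$ be the subpath of
$Q^d$ formed by the edges with indices $t+1,\dots,t'-1$. It is non-trivial
because $\beta$ is reduced, and it must be closed for each $d\le4g$. Let
$\mathcal{T}$ consist of $e^g$ and all edges obtained from it by prefixing
symbols. Let $\mathcal{E}$ be the event that no path $U^d$ with
$g\le d<4g$ contains an edge of $\mathcal{T}$. We first show that
\begin{equation}\label{eq:avoid}
1-\PP(\mathcal{E}\mid\cF_L)\le np^{-g}.
\end{equation}
Let $t<s<t'$, and let $L-\lambda$ be the level of the $s$-th edge of $Q^0$,
so that $\lambda\ge0$. Suppose that the $s$-th edge of some $Q^d$ with
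$d<4g$ lies in $\mathcal{T}$. Then $\lambda+g\le d$. Deleting first
symbols, we see that the $s$-th edge of $Q^{\lambda+b}$ equals $e^b$ for
$b=0,\dots,g$. By the choice of $t'$, this forces $\lambda\ge1$. Then $e^b$
is $\cF_{L+\lambda+b-1}$-measurable. On the other hand, by $(*)$, the first
symbol of the $s$-th edge of $Q^{\lambda+b}$ is uniform given this
$\sigma$-algebra. So the equalities for $b=1,\dots,g$ hold with probability
at most $p^{-g}$. Summing over $s$ gives \eqref{eq:avoid}.

Next, condition on $\cF_{L+g}$. This determines $U^g$ and $\mathcal{T}$,
and we may assume that $U^g$ is closed. Let $\xi'$ be obtained from $\xi$
by resampling independently the variables of the edges in $\mathcal{T}$.
All these edges have level at least $L+g$. So $\xi'$ has the same
conditional law as $\xi$, and $U^g$ is also a closed path for $\xi'$.

The path $U^{4g}$ is the lift of $U^g$ by a string $z$ of length $3g$,
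whose type sequence $\pi$ is determined by $x$. We check that $z$ is
uniform given $\xi'$. For $g\le d<4g$, the variables of the edges in
$\mathcal{T}$ of level $L+d$ are independent and uniform given $\xi'$ and
$\cF_{L+d}$. The edge $e^d$ is one of these edges. By $(*)$ with $s=t$,
each successive symbol of $z$ is therefore uniform given $\xi'$ and the
preceding symbols.

On $\mathcal{E}$, the computation of the lift of $U^g$ by $z$ uses no
resampled variable, so it gives the same path for $\xi$ and for $\xi'$. As
$U^g$ has height at most $k$ and length at most $n$, it follows that
\[
\PP\bigl(\{U^{4g}\text{ is closed}\}\cap\mathcal{E}\mid\cF_{L+g}\bigr)
\le\EE\bigl(\varphi(U^g,\pi)\mid\cF_{L+g}\bigr)
\le p^{-g/4}+\PP(\mathcal{B}_k\mid\cF_{L+g}).
\]
On $\mathcal{G}_{k,L+g}$, the last term is at most $p^{-g}$. Together with
\eqref{eq:avoid}, this bounds the probability in \eqref{eq:halve} by
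$p^{-g/4}+(n+1)p^{-g}$. This proves \eqref{eq:halve} for $k$ large.

Put $M:=\lfloor f/(8g)\rfloor$, and apply \eqref{eq:halve} with
$\ell=0,4g,\dots,4g(M-1)$. The number $\mu_\ell$ can be halved at most
$\log_2n$ times. So Fact \ref{fact:trials} gives
\[
\PP\bigl(\{\mu_{4gM}\ge2\}\cap\mathcal{G}_k\mid\cF_{k'}\bigr)
\le2^Mp^{-(M-\log_2n)g/5}\le\tfrac12p^{-f/50}
\]
for $k$ large, because $gM/5=f/40+o(k)$, $g\log_2n=o(k)$ and $M=o(k)$.

Finally, if $\mu_\ell=1$, then by \eqref{eq:lift} the first symbol of the
endpoint of $P^{\ell+1}$ is uniform given $\cF_{k'+\ell}$. The equation
$x\cdot\beta=y$ prescribes all these symbols. Hence the conditional
probability that $\mu_{4gM}=1$ and $x\cdot\beta=y$ is at most
$p^{-(f-4gM)}\le p^{-f/2}\le\frac12p^{-f/50}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:induction}

\begin{proof}
By Lemma \ref{lem:comm}, it remains to show that \eqref{eq:main} holds with
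positive probability for a suitable $p$.

\smallskip
\emph{Weights and constants.} For $k\ge0$ put
\[
\alpha_k:=\frac{\varepsilon}{2}+\frac{\varepsilon}{42}\sum_{j=1}^kj^{-1.05},
\qquad W_k(w):=\e^{\syl(w)-\alpha_k|w|}.
\]
Since $\sum_{j\ge1}j^{-1.05}<21$, we have $\alpha_k<\varepsilon$. The
weights decrease with $k$, and $W_k(uv)\le W_k(u)W_k(v)$ whenever there is
no cancellation in $uv$. Put
\[
C_0:=\sum_{s\in\Z}W_0(a_1^s),\qquad C:=4rC_0^2,\qquad\Lambda:=2C.
\]
These constants depend only on $r$ and $\varepsilon$. Choose $k_0$ so large
that \eqref{eq:good} and Lemma \ref{lem:end} apply to all $k>k_0$, that
\begin{equation}\label{eq:k0}
C\Lambda\,\e^{-\varepsilon k^{0.05}/42}\le\tfrac13
\quad\text{and}\quad 8C_0f2^{-f}\le\tfrac13\qquad\text{for all }k>k_0,
\end{equation}
and that $\sum_{k>k_0}(3\cdot2^{-\lfloor k/4\rfloor}+2^{-k})<1$. Then choose
$p\ge16$, and with it $D=p+1$, so large that
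\begin{equation}\label{eq:p}
2r\e^{1-\varepsilon D/2}\le\Lambda^{-1},\qquad
C\Lambda\,\e^{-\varepsilon k_0^{-1.05}D/42}\le1,\qquad
C\Lambda\,p^{-1/50}\le\tfrac12.
\end{equation}

Let $\eta_k$ be the sum of $W_k(\beta)$ over the blocks $\beta$ of height
$k$, and let
\[
\mathcal{A}_k:=\{\eta_j\le\Lambda^{-j}\text{ for all }j\le k\}\in\cF_k.
\]
Suppose that all the events $\mathcal{A}_k$ occur. Then the sum of
$\e^{\syl(\beta)-\varepsilon|\beta|}$ over all blocks is at most
$1/(\Lambda-1)\le1/2$. Since every element of $H$ is a concatenation of
blocks, \eqref{eq:main} follows. So it suffices to prove that
$\bigcap_k\mathcal{A}_k$ has positive probability.

\smallskip
\emph{Frames.} Let $k\ge2$. A \emph{frame} is a formal expression as in
\eqref{eq:block} in which one of the $\beta_s$ is replaced by a blank. The
remaining $\beta_s$ are called its \emph{side blocks}. The weight of a
frame is the product of the $W_{k-1}$-weights of its powers of $a_i$ and of
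its side blocks.

Let the side blocks range over a set of blocks of total $W_{k-1}$-weight
$B\le1/(2C_0)$. Then the frames have total weight at most
\begin{equation}\label{eq:frames}
r\sum_{l\ge1}l\,C_0^{l+1}B^{l-1}=\frac{rC_0^2}{(1-C_0B)^2}\le C.
\end{equation}
Those frames which have a side block in a given subset of weight $B'$ have
total weight at most
\begin{equation}\label{eq:marked}
rB'\sum_{l\ge2}l(l-1)\,C_0^{l+1}B^{l-2}
=\frac{2rC_0^3B'}{(1-C_0B)^3}\le4C_0CB'.
\end{equation}
On $\mathcal{A}_{k-1}$, these bounds apply to the set of all blocks of
height less than $k$, because $1/(\Lambda-1)\le1/(2C_0)$.

\smallskip
\emph{Long blocks.} By Lemma \ref{lem:blocks}, every block of height $k$
arises by inserting a block of height $k-1$ into a frame. So, on
$\mathcal{A}_{k-1}$, the blocks of height $k$ and length at least $L$
contribute to $\eta_k$ at most
\begin{equation}\label{eq:long}
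\e^{-(\alpha_k-\alpha_{k-1})L}\,C\eta_{k-1}
\le C\Lambda\,\e^{-\varepsilon k^{-1.05}L/42}\,\Lambda^{-k}.
\end{equation}
The event $\mathcal{A}_1$ always occurs, by the first condition in
\eqref{eq:p}. Taking $L=D$ and using the second condition, we see by
induction that $\mathcal{A}_{k_0}$ always occurs.

From now on, let $k>k_0$. Take $L=n$ in \eqref{eq:long}. By \eqref{eq:k0},
on $\mathcal{A}_{k-1}$ the blocks of length greater than $n$ contribute at
most $\Lambda^{-k}/3$ to $\eta_k$.

\smallskip
\emph{Blocks with a high side block.} Apply Lemma \ref{lem:blocks} to a
block of height $k$, then to the first of its highest sub-blocks, and so
on, $f$ times in all. This writes the block as $u\beta v$, where $\beta$ is
a block of height $k'$ and the pair $(u,v)$ comes from $f$ nested frames.

On $\mathcal{A}_{k-1}$, the blocks with height in $[k/2,k)$ have total
weight at most $2\Lambda^{-k/2}\le2\Lambda^{-2f}$. Consider the blocks of
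height $k$ for which one of the $f$ frames has a side block of height at
least $k/2$. By \eqref{eq:frames}, \eqref{eq:marked} and \eqref{eq:k0},
they contribute to $\eta_k$ at most
\[
\Lambda^{-k'}\cdot fC^{f-1}\cdot8C_0C\Lambda^{-2f}
=8C_0f2^{-f}\Lambda^{-k}\le\Lambda^{-k}/3.
\]

\smallskip
\emph{The remaining blocks.} Let $Z_k$ be the contribution to $\eta_k$ of
the blocks $u\beta v$ of length at most $n$ for which all side blocks of
the $f$ frames have height less than $k/2$. By Lemma \ref{lem:blocks}, the
parts of the path of such a block which are labelled by $u$ and by $v$ have
height at most $f+k/2\le k'$. The part labelled by $\beta$ is the lift of
the path of $\beta$ by the string $x:=\emptyset\cdot u$, which has length
$f$. This lift ends at $y:=\emptyset\cdot v^{-1}$.

Accordingly, let a \emph{candidate} consist of a block $\beta$ of height
$k'$ and length at most $n$, together with $f$ nested frames, subject to
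the following conditions.
\begin{itemize}
\item All side blocks have height less than $k/2$.
\item For the words $u$ and $v$ defined by the frames, the paths from
$\emptyset$ with labels $u$ and $v^{-1}$ have height at most $k'$.
\item The string $x=\emptyset\cdot u$ has length $f$ and is admissible for
the path of $\beta$.
\end{itemize}
The weight of a candidate is the product of $W_{k'}(\beta)$ and the weights
of its frames. The set of candidates and their strings $x$ and $y$ are
$\cF_{k'}$-measurable. On $\mathcal{A}_{k'}$, the candidates have total
weight at most $C^f\Lambda^{-k'}$, by \eqref{eq:frames}. Moreover, $Z_k$ is
at most the total weight of those candidates which satisfy
$x\cdot\beta=y$. Conditioning on $\cF_{k'}$ and applying Lemma
\ref{lem:end} to each candidate, we obtain
\[
\EE\bigl(Z_k\mathbf{1}_{\mathcal{A}_{k'}\cap\mathcal{G}_k}\bigr)
\le C^f\Lambda^{-k'}p^{-f/50}
=\bigl(C\Lambda p^{-1/50}\bigr)^f\Lambda^{-k}\le2^{-f}\Lambda^{-k}.
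\]

\smallskip
\emph{Conclusion.} If $\mathcal{A}_{k-1}$ occurs and $\mathcal{A}_k$ does
not, then the two preceding bounds of $\Lambda^{-k}/3$ imply that
$Z_k>\Lambda^{-k}/3$. Since $\mathcal{A}_{k-1}\subset\mathcal{A}_{k'}$,
Markov's inequality and \eqref{eq:good} give
\[
\PP(\mathcal{A}_{k-1}\setminus\mathcal{A}_k)
\le3\cdot2^{-\lfloor k/4\rfloor}+2^{-k}.
\]
By the choice of $k_0$, the sum of these probabilities over $k>k_0$ is less
than one. Hence $\bigcap_k\mathcal{A}_k$ has positive probability, and the
theorem follows.
\end{proof}

\end{document}
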